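# Sharp Calderón–Zygmund theory for strongly coupled nonlocal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove interior $H^{t,p}$ and Triebel–Lizorkin estimates for nonlocal elliptic systems of order $2s$ in divergence form, including the linearized peridynamic system. They hold for all $1<p<\infty$ and $(2s-1)_+-\alpha<t<\min\{2s,1\}+\alpha$. Here $\alpha$ is the Hölder exponent of the coefficient, and for $\alpha=0$ a VMO condition at the diagonal suffices. The upper limit is optimal for every $n,s,p,\alpha$. For $s>1/2$, the square-Dini condition is the exact condition on a modulus of continuity that guarantees $W^{1,p}$ regularity.

## 1. Introduction

Let $0<s<1$. Let $K:\mathbb R^n\times\mathbb R^n\to\mathbb R^{N\times N}$ be measurable, with $K(x,y)=K(y,x)$ and $|K|\le\Lambda$. Define
$$\langle L_Ku,\varphi\rangle=\frac12\iint \frac{K(x,y)(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy .$$
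The *scalar equation* has $N=1$ and $K=A$. The *peridynamic system* has $N=n$ and $K(x,y)=A(x,y)P(x-y)$, where $A$ is scalar and $P(h)=h\otimes h/|h|^2$. For an open set $\Omega$ we study the implication
$$L_Ku\in H^{t-2s,p}_{\rm loc}(\Omega)\ \Longrightarrow\ u\in H^{t,p}_{\rm loc}(\Omega).\tag{CZ}$$
Put
$$t_*=\min\{2s,1\},\qquad I_\alpha=\big((2s-1)_+-\alpha,\ t_*+\alpha\big).$$
The interval $I_\alpha$ is symmetric about $s$.

### 1.1. Previous results

**The peridynamic system.** Mengesha, Schikorra, Seesanea and Yeepo [17], extending the scalar result [18], proved (CZ) for
$$u\in H^s(\mathbb R^n),\qquad 2\le p<\infty,\qquad s\le t<t_*.$$
They assume that $A$ is bounded and uniformly Hölder continuous, with $\inf_xA(x,x)>0$. To my knowledge this is the best such result for the system with $x$-dependent coefficients. Measurable coefficients give a small gain of integrability [22]. Translation-invariant coefficients give $H^{2s,p}$ solvability [1].

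**The scalar equation.** More is known here.

- For uniformly positive VMO coefficients, Nowak [19] proved $W^{t,p}$ estimates for $p>2$ and $s\le t<t_*$; see also [3, 4]. He asked whether positivity at the diagonal suffices. Li, Wang and Zhou [16] proved $H^{s,p}$ estimates for $p>2$.
- Fall, Mengesha, Schikorra and Yeepo [8] proved $W^{t,p}$ estimates for $t<t_*$ with continuous kernels, and for $t<\min\{2s,1+\alpha\}$ with $C^\alpha$ kernels. They conjectured that the restriction $t<1$ is sharp for continuous kernels. See [15] for measure data and [7, 10] for Schauder estimates.
- For *nondivergence* operators, $H^{2s,p}$ estimates hold under Hölder [5], Dini [21] and square-Dini [6] conditions, and the last condition is sharp [6]. For $s<1/2$ that class includes the scalar operator $L_A$.

### 1.2. Hypotheses

Fix $\lambda>0$. Let $\mathcal K$ be the class of measurable $a:\mathbb R^n\to\mathbb R^{N\times N}$ with $|a|\le\Lambda$ whose symbol
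$$m_a(\xi)=\int(1-\cos\xi\cdot h)\,a(h)\,|h|^{-n-2s}\,dh$$
satisfies $|m_a(\xi)e|\ge\lambda|\xi|^{2s}|e|$ for all $\xi\in\mathbb R^n$ and $e\in\mathbb R^N$.

We call $K$ **$(\delta,R)$-flat** in $\Omega$ if for each ball $B\subset\Omega$ of radius at most $R$ there is $a_B\in\mathcal K$ with
$$\frac1{|B|^2}\int_B\int_B|K(x,y)-a_B(y-x)|\,dx\,dy\le\delta .$$
We call $K$ **flat** if for every $\delta>0$ this holds with some $R>0$. No sign condition or continuity is required. Set
$$\omega_K(\rho)=\sup_{|z|\le\rho}\ \sup_{x,y}|K(x+z,y+z)-K(x,y)|,\qquad \Theta(y)=(1+|y|)^{-n-2s}.$$

A function $u$ is **admissible** if $u\Theta\in L^1(\mathbb R^n)$ and $u\in W^{\sigma,1}_{\rm loc}(\Omega)$ for some $\sigma\in I_0$. The integral defining $L_Ku$ then converges absolutely for $\varphi\in C_c^\infty(\Omega)$. Every $u\in H^s(\mathbb R^n)$ is admissible, but finite energy is not required.

We use the Triebel–Lizorkin spaces $F^t_{p,q}$. Recall that $F^t_{p,2}=H^{t,p}$, and that $F^t_{p,p}=W^{t,p}$ for noninteger $t>0$.

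### 1.3. Results

**Theorem 1.** *Let $0\le\alpha<1$, $1<p,q<\infty$ and $t\in I_\alpha$. Let $K$ be flat in $\Omega$. If $\alpha>0$, assume $\omega_K(\rho)\le\Gamma\rho^\alpha$. If $t>2s$, or if $t=2s$ and $q<2$, assume also that*
$$|K(x,y)-K(x',y)|\le\Gamma(1+|x-y|^{-\alpha})|x-x'|^\alpha\quad\text{for }|x-x'|\le\tfrac12|x-y|.\tag{1.1}$$
*If $u$ is admissible and $f=L_Ku\in F^{t-2s}_{p,q,\rm loc}(\Omega)$, then $u\in F^t_{p,q,\rm loc}(\Omega)$. For $\zeta,\eta\in C_c^\infty(\Omega)$ with $\eta=1$ near $\operatorname{supp}\zeta$,*
$$\|\zeta u\|_{F^t_{p,q}}\le C\big(\|\eta f\|_{F^{t-2s}_{p,q}}+\|\eta u\|_{W^{\sigma,1}}+\|u\Theta\|_{L^1}\big),$$
*with $C$ independent of $u$. It suffices that $K$ be $(\delta,R)$-flat for one small $\delta=\delta(n,N,s,\lambda,\Lambda,\alpha,\sigma,t,p,q)$.*

**Corollary 2.** *For the peridynamic system or the scalar equation, with $A$ bounded and symmetric, (CZ) holds for all admissible $u$ and all $1<p<\infty$ in each of the following cases.*

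*(a) $t\in I_0$; the averages $A_B$ of $A$ over $B\times B$ have a positive lower bound for small balls $B\subset\Omega$; and $|B|^{-2}\iint_{B\times B}|A-A_B|\to0$ uniformly as the radius tends to $0$.*

*(b) $t\in I_\alpha$; $A$ is uniformly $\alpha$-Hölder; and $\inf_xA(x,x)>0$.*

Case (b) has exactly the coefficient hypotheses of [17]. In particular, if $\alpha>2s-1$, then $f\in L^p_{\rm loc}$ gives $u\in H^{2s,p}_{\rm loc}$ with no loss of derivatives. Case (a) contains the whole range of [17] without any continuity, and it answers Nowak's question.

**Theorem 3 (endpoint).** *Let $s\ne1/2$. Let $K$ be flat in $\Omega$, with $\int_0^1\omega_K(\rho)^2\,d\rho/\rho<\infty$. Then (CZ) holds with $t=t_*$, for all admissible $u$ and all $1<p<\infty$.*

**Theorem 4 (sharpness).** *Consider the peridynamic system or the scalar equation, with any $n\ge1$ and $0<s<1$. Let $Q=(-9,9)^n$. In each case below there exist a symmetric $A$ with $\frac12\le A\le\frac32$ and a compactly supported $u\in H^s(\mathbb R^n)$ having the stated properties for all $1<p<\infty$.*

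*(a) Given $t\ge1$ and a concave modulus of continuity $\omega$ with $\sum_{j\ge1}4^{j(t-1)}\omega(2^{-j})^2=\infty$: $A$ has modulus $\omega$, $L_Ku\in C^\infty(Q)$, and $u\notin H^{t,p}_{\rm loc}(Q)$.*

*(b) Given $0<\alpha<1$: $A\in C^\alpha$, $L_Ku\in C^\infty(Q)$, and $u\notin H^{2s+\alpha,p}_{\rm loc}(Q)$.*

*(c) $A$ is uniformly continuous, $L_Ku\in L^p_{\rm loc}(Q)$, and $u\notin H^{2s,p}_{\rm loc}(Q)$.*

In (a) one may take $\omega(\rho)=\rho^\alpha$ and $t=1+\alpha$. One may also take $\omega(\rho)=(\log(e^2/\rho))^{-1/2}$ for $\rho\le1$, and $t=1$. This has three consequences.

- For each $\alpha\in[0,1)$, Corollary 2 fails for every $t\ge t_*+\alpha$.
- For $s>1/2$ and a concave modulus $\omega$, (CZ) with $t=1$ holds for all elliptic coefficients of modulus $\omega$ **if and only if** $\int_0^1\omega(\rho)^2\,d\rho/\rho<\infty$. For second-order equations, by contrast, continuity suffices.
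- The conjecture of [8] is true. For $s>1/2$ the solution built in (a) is bounded. Restricting the form to $Q\times Q$, as in [8], therefore changes the right-hand side only by a locally bounded function.

To my knowledge these results are new for systems with $x$-dependent kernels. For scalar equations, the new parts are the full ranges and weaker hypotheses of Theorem 1, Theorem 3 for $s>1/2$, and the symmetric counterexamples. For $s<1/2$, Theorems 3 and 4(c) are counterparts, for systems and for symmetric kernels, of results in [6, 21]. I do not determine the critical modulus at $s=1/2$, and I do not claim that the lower end of $I_\alpha$ is sharp.

The proof freezes the kernel separately at each point and each dyadic frequency. A quantitative form of Wiener's lemma inverts the frozen operator. The additional $\alpha$ derivatives come from the frequency cancellation familiar from Bony's paraproducts [2].

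## 2. Notation and standard facts

Write $D_hg(y)=g(y+h)-g(y)$ and $[h]=\min\{1,|h|\}$. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\psi(\xi)=\chi(\xi)-\chi(2\xi)$.

Let $S_m$ be the Fourier multiplier with symbol $\chi(2^{-m}\xi)$. Let $\Delta_0=S_0$, and for $j\ge1$ let $\Delta_j=S_j-S_{j-1}$ and $\tilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. We write $v_j=\Delta_jv$, so that
$$\|v\|_{F^t_{p,q}}=\|(2^{jt}v_j)_{j\ge0}\|_{L^p(\ell^q)}.$$
Let $M$ be the Hardy–Littlewood maximal operator. Set $M_rg=(M|g|^r)^{1/r}$ and $\mathcal M=M_rM$. We use the following standard facts, for $1<p,q<\infty$.

**(F1)** [20, 23] We have $F^t_{p,q}\subset F^{\tilde t}_{\tilde p,\tilde q}$ if $p\le\tilde p$ and $t-n/p>\tilde t-n/\tilde p$. This also holds for the source space $W^{t,1}=F^t_{1,1}$, $0<t<1$. Test functions are pointwise multipliers, and the local spaces grow as $p$ decreases.

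**(F2)** [20, 23] For $|\beta|<\alpha$, $\|bg\|_{H^{\beta,p}}\le C\|b\|_{C^\alpha}\|g\|_{H^{\beta,p}}$. For all $\beta$ and $0\le\theta\le1$, $\|D_hg\|_{H^{\beta,p}}\le C[h]^\theta\|g\|_{H^{\beta+\theta,p}}$.

**(F3)** [9, 11] The operators $M$ and $\mathcal M$ are bounded on $L^p(\ell^q)$ if $1<r<\min\{p,q\}$. Convolution with a radially decreasing integrable kernel is bounded pointwise by its $L^1$ norm times $M$.

**(F4)** [12] For smooth $g$, $|D_hg(y)|\le C|h|\big(M\nabla g(y)+M\nabla g(y+h)\big)$.

**(F5)** [14, 24] If nonzero integers $n_j$ satisfy $|n_{j+1}|\ge2|n_j|$, then $\|\sum c_je^{in_jx}\|_{L^p(\mathbb T)}\le C_p\|c\|_{\ell^2}$. Dually, $\|(\hat g(n_j))\|_{\ell^2}\le C_p\|g\|_{L^p(\mathbb T)}$.

Suppose $g\in L^p$ has spectrum in $\{|\xi|\le2^{l+1}\}$. Then $g=S_{l+1}g$, so $|\nabla g|\le C2^lMg(y)$ on $B_{2^{-l}}(y)$. Hence
$$|D_hg(y)|\le C[2^lh]\big(Mg(y)+Mg(y+h)\big).\tag{2.1}$$

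For a bounded matrix function $b(y,h)$, define
$$\mathcal E[b](v,\varphi)=\frac12\iint b(y,h)D_hv(y)\cdot D_h\varphi(y)\,|h|^{-n-2s}\,dy\,dh .$$
Thus $\langle L_Kv,\varphi\rangle=\mathcal E[k](v,\varphi)$, where $k(y,h)=K(y,y+h)$. For $\theta\in I_0$ we have
$$\int[h]^{1+\theta}|h|^{-n-2s}\,dh<\infty.\tag{2.2}$$
By (F2), $\mathcal E[b]$ is therefore continuous on $H^{\theta,p}\times H^{1,p'}$. Let $\mathcal V$ be the union of the spaces $H^{\theta,p}(\mathbb R^n)$ over $\theta\in I_0$ and $1<p<\infty$. By (F1), $\eta u\in\mathcal V$ whenever $u$ is admissible and $\eta\in C_c^\infty(\Omega)$.

## 3. Estimates at one point and one frequency

The symbol $m_a$ need not be smooth enough for Mikhlin's theorem. We use Wiener's localization argument instead (see [14]).

**Lemma 5.** *For $a\in\mathcal K$, the function $\Phi=\mathcal F^{-1}(\psi m_a^{-1})$ satisfies $|\Phi|+|\nabla\Phi|\le C\Theta$, where $C=C(n,N,s,\lambda,\Lambda)$.*

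*Proof.* Since $\Theta*\Theta\le C\Theta$, a constant multiple of $\sup|\check g|/\Theta$ is a Banach algebra norm $\|g\|_{\mathcal A}$ on matrix functions $g$. For $\xi_0\in\operatorname{supp}\psi$ and $0<\varepsilon<1$, put
$$E(\xi)=\chi(\xi)\big(m_a(\xi_0+\varepsilon\xi)-m_a(\xi_0)\big).$$
Then
$$\check E(x)=\frac12\int\Big(\sum_\pm e^{\pm i\xi_0\cdot h}\big(\check\chi(x)-\check\chi(x\pm\varepsilon h)\big)\Big)\frac{a(h)}{|h|^{n+2s}}\,dh .$$
For $|h|\le1$, the inner sum is $O(\varepsilon|h|^2\Theta(x))$ by Taylor's formula. For $1<|h|\le1/\varepsilon$, it is $O(\varepsilon|h|\Theta(x))$, hence $O((\varepsilon|h|)^s\Theta(x))$. After rescaling $h$, the region $|h|>1/\varepsilon$ contributes at most $C\varepsilon^{2s}(\Theta+\Theta*\Theta)(x)$. Therefore $\|E\|_{\mathcal A}\le C\varepsilon^s$.

Since $|m_a(\xi_0)^{-1}|\le4/\lambda$, we can fix $\varepsilon$, independently of $a$ and $\xi_0$, so that $\|m_a(\xi_0)^{-1}E\|_{\mathcal A}\le1/2$.

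Write $\psi$ as a finite sum of smooth functions $\psi_0$, each supported in some ball $B_\varepsilon(\xi_0)$ with $\xi_0\in\operatorname{supp}\psi$. For each of them,
$$(\psi_0m_a^{-1})(\xi_0+\varepsilon\xi)=\psi_0(\xi_0+\varepsilon\xi)\sum_{\nu\ge0}\big(-m_a(\xi_0)^{-1}E(\xi)\big)^\nu m_a(\xi_0)^{-1}.$$
The right-hand side is uniformly bounded in $\mathcal A$. Translations and a fixed dilation act boundedly on $\mathcal A$, so $\|\psi m_a^{-1}\|_{\mathcal A}\le C$. For the gradient, multiply by the components of $i\xi\chi(\xi/2)$, which lie in $\mathcal A$. ∎

Given $x\in\mathbb R^n$, $j\ge1$, $a\in\mathcal K$ and a unit vector $e$, define the real test function
$$\varphi(y)=\Phi_j(x-y)^Te,\qquad \hat\Phi_j(\xi)=2^{2sj}\psi(2^{-j}\xi)\,m_a(\xi)^{-1}.$$
The class $\mathcal K$ is invariant under dilations. Lemma 5 therefore gives
$$|\varphi(y)|+2^{-j}|\nabla\varphi(y)|\le C2^{jn}\Theta(2^j(y-x)).\tag{3.1}$$
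In particular $\varphi\in H^{1,p'}$ for every $p$. Since $\varphi=\tilde\Delta_j\varphi$,
$$|\langle g,\varphi\rangle|\le CM(\tilde\Delta_jg)(x)\qquad\text{for }g\in H^{-1,p}.\tag{3.2}$$

For $v\in\mathcal V$, Plancherel's theorem and density give $\mathcal E[a](v,\varphi)=2^{2sj}e\cdot v_j(x)$. Choose $e$ with $e\cdot v_j(x)=|v_j(x)|$. Expanding $v=\sum v_l$ gives
$$2^{2sj}|v_j(x)|=\langle L_Kv,\varphi\rangle-\sum_{l\ge0}\mathcal E[k-a](v_l,\varphi).\tag{3.3}$$

For $(2s-1)_+<\theta<2s$, the function $\pi_\theta(h)=[h]\,|h|^{\theta-n-2s}$ is integrable. Define the finite measure
$$d\mu_\theta=\pi_\theta(h)\big(\Theta(y)+\Theta(y+h)\big)\,dy\,dh .$$

**Lemma 6.** *Let $r>1$ and $(2s-1)_+<\theta<2s$. Suppose $|D_hg(y)|\le|h|^\theta(G(y)+G(y+h))$ with $G\ge0$. Put $b_{x,j}(y,h)=b(x+2^{-j}y,2^{-j}h)$. Then*
$$|\mathcal E[b](g,\varphi)|\le C2^{j(2s-\theta)}\,\|b_{x,j}\|_{L^{r'}(\mu_\theta)}\,M_rG(x).$$

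*Proof.* We use only (3.1), so by scaling we may assume $j=0$ and $x=0$. Then $|D_h\varphi(y)|\le C[h](\Theta(y)+\Theta(y+h))$, and
$$|\mathcal E[b](g,\varphi)|\le C\int|b|\,\big(G(y)+G(y+h)\big)\,d\mu_\theta .$$
Under $\mu_\theta$, both $y$ and $y+h$ have the marginal density
$$\|\pi_\theta\|_1\Theta+\pi_\theta*\Theta\le C(1+|\cdot|)^{-n-(2s-\theta)}.$$
Hölder's inequality and (F3) finish the proof. ∎

Next we record the cancellation. Let $k^m=(1-S_m)k$, with $S_m$ acting in $y$. Since $\omega_K$ is subadditive,
$$\|k^m\|_\infty\le C\omega_K(2^{-m}).\tag{3.4}$$
Let $g\in\mathcal V$ be band-limited, with spectrum at distance at least $2^{m+2}$ from the annulus $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. For each $h$, the integrable function $D_hg\otimes D_h\varphi$ then has spectrum in $\{|\xi|\ge2^{m+2}\}$. It integrates to zero against the constant $a(h)$ and against $S_mk(\cdot,h)$. Thus
$$\mathcal E[k-a](g,\varphi)=\mathcal E[k^m](g,\varphi).\tag{3.5}$$
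This applies to $g=v_l$ whenever $|l-j|\ge3$ and $m\le\max\{j,l\}-4$.

**Lemma 7.** *Fix $\theta_0,\theta_1\in I_0$, $r>1$ and $\varepsilon>0$. There are $\delta,R_0>0$ with the following property. Suppose that $K$ is $(\delta,R)$-flat in $\Omega$, that $R_02^{-j}\le R$, and that $B=B_{R_02^{-j}}(x)\subset\Omega$. Take $a=a_B$. Then for $v\in\mathcal V$ and $\theta\in\{\theta_0,\theta_1\}$,*
$$2^{-2sj}|\mathcal E[k-a](v_l,\varphi)|\le\varepsilon_{jl}\,2^{(l-j)\theta}\,\mathcal Mv_l(x).$$
*Here $\varepsilon_{jl}=\varepsilon$ if $|j-l|\le2$, and $\varepsilon_{jl}=\min\{\varepsilon,\,C\omega_K(2^{-\max\{j,l\}})\}$ otherwise.*

*Proof.* By (2.1), Lemma 6 applies to $g=v_l$ with $G=C2^{l\theta}Mv_l$. The bound involving $\omega_K$ follows from (3.4) and (3.5).

For the other bound, put $b=(k-a)_{x,j}$ and $\mathcal D=\{|y|<R_0,\ |y+h|<R_0\}$. Then $|b|\le2\Lambda$ and $\int_{\mathcal D}|b|\,dy\,dh\le\delta|B_{R_0}|^2$. For every $H>0$,
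$$\int|b|\,d\mu_\theta\le2\Lambda\,\mu_\theta(\mathcal D^c)+2\Lambda\,\mu_\theta\Big\{\frac{d\mu_\theta}{dy\,dh}>H\Big\}+H\delta|B_{R_0}|^2 .$$
Choose $R_0$ and $H$ large, and then $\delta$ small. This makes $\|b\|_{L^1(\mu_\theta)}$, and hence $\|b\|_{L^{r'}(\mu_\theta)}$, as small as required. ∎

The resulting pointwise bounds do not involve $a$ or $e$, so no measurable selection is needed.

## 4. Proof of Theorem 1 and Corollary 2

In Proposition 8 and Lemma 9 we assume $\omega_K(\rho)\le\Gamma\rho^\alpha$ if $\alpha>0$.

**Proposition 8.** *Let $\tau<t$ lie in $I_\alpha$. There is $\delta=\delta(n,N,s,\lambda,\Lambda,\alpha,\tau,t,p,q)>0$ such that the following holds if $K$ is $(\delta,R)$-flat in $\Omega$. If $v\in\mathcal V\cap F^\tau_{p,q}$ is supported in a fixed compact subset of $\Omega$ and $L_Kv\in F^{t-2s}_{p,q}$, then*
$$\|v\|_{F^t_{p,q}}\le C\big(\|L_Kv\|_{F^{t-2s}_{p,q}}+\|v\|_{F^\tau_{p,q}}\big).$$

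*Proof.* The left-hand side is not yet known to be finite, so we truncate the weights. For $J\in\mathbb N$ let
$$w_j=\min\{2^{jt},\,2^{Jt+(j-J)\tau}\},\qquad X_J=\|(w_jv_j)\|_{L^p(\ell^q)}<\infty .$$
Then $w_j\le2^{(j-l)t}w_l$ for $l\le j$, and $w_j\le2^{(j-l)\tau}w_l$ for $l\ge j$.

If $\alpha=0$, put $\alpha'=0$. Otherwise choose $\alpha'\in(0,\alpha)$ with $\tau,t\in I_{\alpha'}$. Choose $\theta_0,\theta_1\in I_0$ and $\kappa>0$ with
$$\theta_0-\alpha'+\kappa\le\tau<t\le\theta_1+\alpha'-\kappa .$$
Fix $1<r<\min\{p,q\}$. For $\varepsilon>0$, to be chosen below, take $\delta$ and $R_0$ from Lemma 7.

Let $U$ be the $d$-neighbourhood of $\operatorname{supp}v$, where $0<2d<\operatorname{dist}(\operatorname{supp}v,\Omega^c)$. Choose $j_0\ge4$ with $R_02^{-j_0}\le\min\{R,d\}$. Observe that
$$2^{-\alpha\max\{j,l\}}\le2^{-(\alpha-\alpha')j}\,2^{-\alpha'|j-l|}.$$
After increasing $j_0$ we therefore have $\varepsilon_{jl}\le4\varepsilon2^{-\alpha'|j-l|}$ for all $j\ge j_0$ and all $l$. This is trivial when $\alpha=0$.

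Apply (3.3), (3.2) and Lemma 7, using $\theta_1$ for $l\le j$ and $\theta_0$ for $l>j$. For $x\in U$ and $j\ge j_0$ we obtain
$$w_j|v_j(x)|\le C2^{j(t-2s)}M(\tilde\Delta_jL_Kv)(x)+4\varepsilon\sum_l2^{-\kappa|j-l|}\mathcal M(w_lv_l)(x).\tag{4.1}$$

Outside $U$, and for $j\ge1$, the function $v_j$ is the convolution of $v$ with $(1-\chi(4z/d))2^{jn}\check\psi(2^jz)$. Every Schwartz seminorm of this kernel decays faster than any power of $2^{-j}$. Hence the points $x\notin U$, together with the indices $j<j_0$, contribute at most $C\|v\|_{F^\tau_{p,q}}$ to $X_J$, uniformly in $J$.

By (4.1), Young's inequality in $\ell^q$ and (F3),
$$X_J\le C\|L_Kv\|_{F^{t-2s}_{p,q}}+C\|v\|_{F^\tau_{p,q}}+C_1\varepsilon X_J,$$
where $C_1=C_1(n,p,q,r,\kappa)$. Take $\varepsilon=1/(2C_1)$, absorb the last term, and let $J\to\infty$. ∎

To localize we need a commutator. Let $\zeta\in C_c^\infty$, let $v\in\mathcal V$, and let $\phi$ be a test function. The product rule $D_h(\zeta v)=\zeta(\cdot+h)D_hv+(D_h\zeta)v$ gives
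$$\langle[L_K,\zeta]v,\phi\rangle=\frac12\iint\frac{b\,v\cdot D_h\phi-b\,D_hv\cdot\phi}{|h|^{n+2s}}\,dy\,dh,\qquad b(y,h)=k(y,h)D_h\zeta(y).\tag{4.2}$$

**Lemma 9.** *For each compact interval $\mathcal J\subset I_\alpha$ there is $\gamma>0$ such that, for all $t'\in\mathcal J$, we have $t'-\gamma\in I_\alpha$ and*
$$\|[L_K,\zeta]v\|_{F^{t'-2s}_{p,q}}\le C\|v\|_{F^{t'-\gamma}_{p,q}}\qquad(v\in\mathcal V,\ 1<p,q<\infty).$$

*Proof.* Let $\theta\in I_0$. Let $|\beta|<\alpha$, or $\beta=0$ if $\alpha=0$. By (F2), multiplication by $b(\cdot,h)$ has norm at most $C[h]$ on $H^{\beta,p}$. The $y$-integral of the numerator in (4.2) is therefore at most
$$C[h]^{1+\theta}\|v\|_{H^{\beta+\theta,p}}\|\phi\|_{H^{\theta-\beta,p'}}.$$
By (2.2), the commutator is bounded from $H^{\beta+\theta,p}$ to $H^{\beta-\theta,p}$.

Choose $\theta$ close to $(2s-1)_+$ and $\gamma$ small. Then every $t'\in\mathcal J$ satisfies
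$$\theta+2\gamma\le t'-\beta\le2s-\theta-2\gamma$$
for some allowed $\beta$. This gives $t'-\gamma\in I_\alpha$. By (F1) it also gives $F^{t'-\gamma}_{p,q}\subset H^{\beta+\theta,p}$ and $H^{\beta-\theta,p}\subset F^{t'-2s}_{p,q}$. ∎

**Proof of Theorem 1.** Let $\zeta,\eta\in C_c^\infty(\Omega)$, with $\eta=1$ near $\operatorname{supp}\zeta$. On $\mathbb R^n$ we have
$$L_K(\zeta u)=\zeta f+\zeta\mathcal T+[L_K,\zeta](\eta u),\qquad \mathcal T(x)=\int\frac{K(x,y)(1-\eta(y))u(y)}{|x-y|^{n+2s}}\,dy.\tag{4.3}$$
The function $\zeta\mathcal T$ is compactly supported and bounded by $C\|u\Theta\|_1$. It therefore lies in $F^{t-2s}_{p,q}$ if $t<2s$, or if $t=2s$ and $q\ge2$. In the remaining cases, (1.1) gives $\|\zeta\mathcal T\|_{C^\alpha}\le C\|u\Theta\|_1$. This suffices because $t-2s<\alpha$.

By (F1), $u\in F^{t_0}_{p_0,q,\rm loc}(\Omega)$ for some $t_0\in I_\alpha$ with $t_0\le t$ and some $p_0\in(1,p]$. Take $\gamma$ from Lemma 9 for $\mathcal J=[t_0,t]$. For $t'\in\mathcal J$ and $\tilde p\in[p_0,p]$, identity (4.3), Lemma 9 and Proposition 8 give
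$$u\in F^{t'-\gamma}_{\tilde p,q,\rm loc}(\Omega)\ \Longrightarrow\ u\in F^{t'}_{\tilde p,q,\rm loc}(\Omega).\tag{4.4}$$

Finitely many applications yield $u\in F^t_{p_0,q,\rm loc}$. Next, $F^t_{p_i,q}\subset F^{t-\gamma}_{p_{i+1},q}$ whenever $0\le1/p_i-1/p_{i+1}<\gamma/n$. Finitely many further applications of (4.4) therefore raise the integrability exponent to $p$.

Take the smallest $\delta$ required in these steps. Using a finite chain of nested cutoffs between $\zeta$ and $\eta$ gives the stated estimate. ∎

**Proof of Corollary 2.** We have
$$m_P(\xi)e\cdot e=\int(1-\cos\xi\cdot h)\,(e\cdot h)^2\,|h|^{-n-2s-2}\,dh\ge c(n,s)|\xi|^{2s}|e|^2,$$
by positivity, homogeneity and compactness. In both cases $K=AP$ is therefore flat, with $a_B=A_BP$. In case (b), $\omega_K(\rho)\le C\rho^\alpha$, and (1.1) follows from $|\nabla P(h)|\le C/|h|$. Apply Theorem 1 with $q=2$. For the scalar equation, replace $P$ by $1$. ∎

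*Remark.* In [17] the data are $f=(-\Delta)^{(2s-t)/2}f_1+f_2$ with $f_i\in L^p(\Omega)\cap L^2(\mathbb R^n)$. Such $f$ lie in $H^{t-2s,p}_{\rm loc}(\Omega)$, because $1_{\Omega^c}f_1$ contributes a smooth function in $\Omega$. Likewise, $u\in H^{t,p}_{\rm loc}(\Omega)\cap L^2$ gives $(-\Delta)^{t/2}u\in L^p_{\rm loc}(\Omega)$. So Corollary 2 contains [17, Theorem 1.1].

## 5. Proof of Theorem 3

Put $\omega_j=\omega_K(2^{-j})$, so that $(\omega_j)\in\ell^2$. Let $t=t_*$ and $q=2$, and fix $\tau\in I_0$. Theorem 1 gives $u\in H^{\tau,p}_{\rm loc}(\Omega)$. By (4.3), it suffices to extend Proposition 8 to this $t$, and to show that $[L_K,\zeta]$ maps $H^{\tau,p}$ into $H^{t-2s,p}$.

### Step 1: Proposition 8 at the endpoint

Keep the notation $w_j$, $X_J$, $U$, $j_0$ from its proof. Choose $\theta_0<\tau<\theta_1$ in $I_0$. Put $\varepsilon_0=(\sum_{j\ge j_0}\omega_j^2)^{1/2}$, which tends to $0$ as $j_0\to\infty$.

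By Lemma 7 with $\theta_0$, the terms $l\ge j-2$ in (3.3) contribute at most $C\varepsilon X_J$, as before. It remains to treat $l\le j-3$.

*The case $s>1/2$, $t=1$.* By (3.5), these terms sum to $\mathcal E[k^{j-4}](S_{j-3}v,\varphi)$. Since $2s-1<1<2s$, Lemma 6 applies with $\theta=1$. Together with (F4) and (3.4), it bounds their contribution to $w_j|v_j(x)|$ by
$$C\omega_j\,\mathcal MZ(x),\qquad Z=\sup_{j\ge3}\,w_j2^{-j}|\nabla S_{j-3}v|.$$
Write
$$S_{j-3}v=S_{\min\{j-3,J\}}S_{J+1}v+\sum_{J<l\le j-3}v_l .$$
We have $w_j2^{-j}\le1$, and $w_j2^{l-j}=2^{-(j-l)(1-\tau)}w_l$ for $J<l\le j$. Hence
$$Z\le CM(\nabla S_{J+1}v)+C\sup_lM(w_lv_l).$$
Also $\|S_{J+1}v\|_{F^1_{p,2}}\le CX_J$. Indeed, only blocks with $l\le J+2$ occur, they are bounded by $CMv_l$, and $2^l\le4w_l$ for such $l$. Thus $\|Z\|_p\le CX_J$, and the contribution to $X_J$ is at most $C\varepsilon_0X_J$.

*The case $s<1/2$, $t=2s$.* For $J<l\le j-3$ we have $w_j=2^{(j-l)\tau}w_l$. Lemma 7 with $\theta_1$ shows that these terms contribute at most $C\varepsilon X_J$.

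Define $T_l$ by $\langle T_l,\phi\rangle=\mathcal E[k^{l-1}](v_l,\phi)$, and let $T=\sum_{l\le J}T_l$. By (3.5), the terms with $l\le\min\{J,j-3\}$ sum to
$$\langle T,\varphi\rangle-\sum_{j-2\le l\le J}\mathcal E[k^{l-1}](v_l,\varphi).$$
In the last sum, $\|k^{l-1}\|_\infty\le C\omega_{j_0}$. By Lemma 6 with $\theta_0$, that sum contributes at most $C\varepsilon_0X_J$. By (3.2), the term $\langle T,\varphi\rangle$ contributes at most $C\|T\|_p$.

Since $s<1/2$, the kernel $[h]|h|^{-n-2s}$ is integrable and radially decreasing. Move the difference operator off $\phi$ in the definition of $T_l$. Then (2.1) and (3.4) give
$$|T_l(y)|\le C\omega_l\int|D_hv_l(y)|\,|h|^{-n-2s}\,dh\le C\omega_l2^{2sl}\mathcal Mv_l(y).$$
By Cauchy–Schwarz and (F3), $\|T\|_p\le C\varepsilon_0X_J+C(j_0)\|v\|_{H^{\tau,p}}$.

In both cases we have shown
$$X_J\le C\|L_Kv\|_{H^{t-2s,p}}+C(j_0)\|v\|_{H^{\tau,p}}+C(\varepsilon+\varepsilon_0)X_J,$$
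where the last constant is independent of $\varepsilon$, $j_0$ and $J$. Choose $\varepsilon$ small and then $j_0$ large. Absorb the last term and let $J\to\infty$.

### Step 2: the commutator

If $s<1/2$, then (4.2) and $|b|\le C[h]$ show that $[L_K,\zeta]$ is bounded on $L^p$.

Let $s>1/2$ and $v\in H^{\tau,p}$. The second term of (4.2) defines an $L^p$ function, by (F2) and (2.2). The first defines a distribution $Y$ with
$$\Delta_jY=\frac12\int D_{-h}\Delta_jF_h\,|h|^{-n-2s}\,dh,\qquad F_h=b(\cdot,h)v .$$
In particular $\|\Delta_0Y\|_p\le C\|v\|_p$. Moreover,
$$|D_zF_h|\le C[h]\big((\omega_K(|z|)+|z|)\,|v|+|D_zv|\big).$$
Since $\check\psi$ has mean zero, we get $|\Delta_jF_h|\le C|h|\,G_j$ for $j\ge1$, where
$$G_j=(\omega_j+2^{-j})|v|+\int2^{jn}|\check\psi(2^jz)|\,|D_zv|\,dz .$$
The last integral has $L^p$ norm at most $C2^{-j\tau}\|v\|_{H^{\tau,p}}$. Hence $\|(G_j)\|_{L^p(\ell^2)}\le C\|v\|_{H^{\tau,p}}$.

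The kernel $\pi_1$ is integrable and radially decreasing. So (2.1) gives
$$|\Delta_jY(y)|\le C\int\frac{|h|\,[2^jh]}{|h|^{n+2s}}\big(MG_j(y)+MG_j(y-h)\big)\,dh\le C2^{j(2s-1)}\mathcal MG_j(y).$$
By (F3), $\|Y\|_{H^{1-2s,p}}\le C\|v\|_{H^{\tau,p}}$. ∎

## 6. Proof of Theorem 4

We first construct one-dimensional examples with $u\in H^s_{\rm loc}$ and $u\Theta\in L^1$. Write $L_1$ for the operator with coefficient $1$; its symbol is $c_s|\xi|^{2s}$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. A $2\pi$-periodic function in $H^{t,p}_{\rm loc}(-9,9)$ belongs to $H^{t,p}(\mathbb T)$.

### Example (a)

Take a nonzero even $b\in C_c^\infty(\{1<|h|<2\})$ with $0\le b\le1$. Put $\omega_l=\omega(2^{-l})$ and
$$B_l(x,y)=\cos\big(2^{l-1}(x+y)\big)\,b\big(2^l(x-y)\big),\qquad A=1+\varepsilon\sum_{l\ge1}\omega_lB_l .$$
The $B_l$ have disjoint supports and are $C2^l$-Lipschitz. Concavity gives $\omega_l\min\{1,2^l\rho\}\le\omega(\rho)$. Hence $A$ has modulus $C\varepsilon\omega$, and $|A-1|\le C\varepsilon$. Take $\varepsilon$ small.

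Let $\ell\in C_c^\infty(\mathbb R)$ with $\ell(x)=x$ on $[-10,10]$. On $(-9,9)$, direct computation gives $L_{A-1}\ell=F$, where
$$F=\varepsilon c_0\sum_{l\ge1}\omega_l2^{l(2s-1)}\sin(2^lx),\qquad c_0=\int\frac{h\sin(h/2)\,b(h)}{|h|^{1+2s}}\,dh>0 .$$
The distribution $F$ has mean zero, and it lies in $H^{-s}(\mathbb T)$ because $s<1$. The form
$$\frac12\int_0^{2\pi}\!\!\int_{\mathbb R}A(y,y+h)\,D_hv\,D_h\phi\,|h|^{-1-2s}\,dh\,dy$$
is coercive on the mean-zero subspace of $H^s(\mathbb T)$. Lax–Milgram gives a mean-zero $v\in H^s(\mathbb T)$ with $L_Av=-F$. Periodizing test functions shows that this equation also holds on $\mathbb R$. Thus $u=\ell+v$ satisfies $L_Au=L_1\ell\in C^\infty$ on $(-9,9)$.

Suppose that $u\in H^{t,p}_{\rm loc}(-9,9)$. Then $g=(-\Delta)^{t/2}v\in L^p(\mathbb T)$. Test the periodic equation with $\phi=e^{-i2^jy}$.

In the term containing $B_l$, the $y$-integral selects only $\hat v(2^j\pm2^l)$. On the support of that term, $|h|\approx2^{-l}$ and $|D_h\phi|\le C\min\{1,2^{j-l}\}$. Therefore
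$$\omega_j2^{j(2s-1)}\le C2^{2sj}|\hat v(2^j)|+C\sum_{l\ge1,\,\pm}2^{2sl}\min\{1,2^{j-l}\}\,|\hat v(2^j\pm2^l)| .$$
We have $\hat v(0)=0$, and $|2^j\pm2^l|\ge2^{\max\{j,l\}-1}$ whenever $2^j\pm2^l\ne0$. Multiply by $2^{j(t-2s)}$ and put $\kappa=\min\{2s,\,t+1-2s\}>0$. This gives
$$\omega_j2^{j(t-1)}\le C|\hat g(2^j)|+C\sum_{l\ge1,\,\pm}2^{-\kappa|l-j|}\,|\hat g(2^j\pm2^l)| .$$

Fix the sign and the difference $d=l-j$. The integers $2^j(1\pm2^d)$ then either form a progression of ratio $2$ or all vanish, and $\hat g(0)=0$. By (F5) and Minkowski's inequality, the right-hand side is square summable in $j$. This contradicts the hypothesis on $\omega$.

### Example (b)

Let $w=\sum_{l\ge1}2^{-l(2s+\alpha)}\cos(2^lx)$. Then $w\in C^\alpha\cap H^s(\mathbb T)$. The Weierstrass function $L_1w=c_s\sum2^{-l\alpha}\cos(2^lx)$ lies in $C^\alpha$ [13]. By the Riemann–Lebesgue lemma, $w\notin H^{2s+\alpha,p}(\mathbb T)$.

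Choose $\ell\in C_c^\infty(10,13)$ equal to $1$ on $[11,12]$. Choose a nonzero $\phi\in C_c^\infty(11,12)$ with $\phi\ge0$. Choose $\zeta\in C_c^\infty(-10,10)$ equal to $1$ on $[-9,9]$. Put $u=\varepsilon w-\ell$ and
$$V(x)=\int\phi(y)\,\frac{u(x)-u(y)}{|x-y|^{1+2s}}\,dy,\qquad|x|\le10 .$$
For small $\varepsilon$ we have $u(x)-u(y)\ge1/2$ in this integral. So $V\ge c>0$ and $\|V\|_{C^\alpha}\le C$, uniformly in small $\varepsilon$. Define
$$b=-\varepsilon\zeta\,\frac{L_1w}{V},\qquad A(x,y)=1+b(x)\phi(y)+\phi(x)b(y).$$
Then $\|A-1\|_{C^\alpha}\le C\varepsilon$. On $(-9,9)$ we have $u=\varepsilon w$ and
$$L_Au=\varepsilon L_1w-L_1\ell+bV=-L_1\ell\in C^\infty .$$

### Example (c)

For $j\ge j_0$ put $m_j=2^{2^j}$ and $\nu_j=2^{2m_j}$. Let $d_l=1+1/l$ if $l=2m_j$ for some such $j$, and $d_l=1/l$ otherwise. Define
$$u=\sum_{l\ge1}d_l2^{-2sl}\cos(2^lx).$$
Then $u\in H^s(\mathbb T)\cap L^\infty$. Since $d_l\not\to0$, we have $u\notin H^{2s,p}(\mathbb T)$.

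Take a Schwartz function $\phi$ such that $\xi\mapsto\int\phi(h)e^{i\xi h}\,dh$ is supported in $(1/2,2)$ and equals $1$ at $\xi=1$. Put
$$G_l(x,y)=2^{1+l(1+2s)}\operatorname{Re}\big(e^{-i2^lx}\phi(2^l(y-x))\big).$$
Then
$$\int G_l(x,y)\big(u(y)-u(x)\big)\,dy=d_l,\qquad\sum_l|x-y|^{1+2s}|G_l(x,y)|\le C .$$
Set $H_j=\big(\sum_{l\le m_j}G_l\big)\big/\sum_{l\le m_j}d_l$ and
$$B_j(x,y)=c_s|x-y|^{1+2s}\big(\cos(\nu_jx)H_j(x,y)+\cos(\nu_jy)H_j(y,x)\big).$$
Each $B_j$ is symmetric and Lipschitz, and $|B_j|\le C/\log m_j\le C2^{-j}$. Hence $A=1+\sum_{j\ge j_0}B_j$ is uniformly continuous. For large $j_0$ it lies between $1/2$ and $3/2$.

The first part of $B_j$ contributes exactly $-c_s\cos(\nu_jx)$ to $L_{B_j}u(x)$.

For the second part, note that $y\mapsto H_j(y,x)$ has spectrum in $\{|\xi|\le3\cdot2^{m_j}\}$ and $L^1$ norm at most $C2^{2sm_j}$. After multiplication by $\cos(\nu_jy)$, its spectrum lies in $\{\nu_j/2<|\xi|<2\nu_j\}$. It therefore annihilates constants and every term of $u$ except the one with $l=2m_j$. Its contribution is at most $C2^{2sm_j}\nu_j^{-2s}=C2^{-2sm_j}$, which is summable in $j$.

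By dominated convergence in the weak formulation,
$$L_Au=c_s\sum_{l\ge1}l^{-1}\cos(2^lx)+\text{a bounded function}.$$
By (F5), this lies in $L^p_{\rm loc}$ for every $p<\infty$.

### Higher dimensions and compact support

Let $n\ge2$ and write $x=(x_1,x')$. For $z\in\mathbb R^{n-1}$, let $\Pi(z)=(1+|z|^2)^{-(n+2s+2)/2}$. In (a) and (b), let $\chi_0$ be the radial cutoff $\chi$ on $\mathbb R^{n-1}$. In (c), let $\chi_0\equiv1$. The function
$$\varrho(h_1)=\int\chi_0(h_1z)\,\Pi(z)\,dz$$
is positive, even and Lipschitz. Define
$$U(x)=u(x_1)e_1,\qquad\tilde A(x,y)=1+\big(A(x_1,y_1)-1\big)\,\chi_0(x'-y')\,\frac{\varrho(0)}{\varrho(x_1-y_1)} .$$
In (a) and (b), $A-1$ is supported where $|x_1-y_1|\le22$. So for small $\varepsilon$, $\tilde A$ has the required bounds and modulus, and $\tilde A=1$ when $|x-y|$ is large. In (c), $\tilde A(x,y)=A(x_1,y_1)$.

The components of $P(h)e_1$ other than the first are odd in $h'$. Substituting $h'=|h_1|z$ therefore gives
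$$\int_{\mathbb R^{n-1}}\frac{\tilde A(y,y+h)P(h)e_1}{|h|^{n+2s}}\,dh'=\varrho(0)\,\frac{A(y_1,y_1+h_1)}{|h_1|^{1+2s}}\,e_1 .$$
Integrate the weak formulation first in $y'$ and then in $h'$. This yields $L_{\tilde AP}U=\varrho(0)(L_Au)(x_1)e_1$. For the scalar equation, omit $P$ and $e_1$, and take $\Pi(z)=(1+|z|^2)^{-(n+2s)/2}$.

If $U\in H^{t,p}_{\rm loc}(Q)$ with $t\ge0$, then $u\in H^{t,p}_{\rm loc}(-9,9)$. To see this, use product cutoffs and the $L^p$-boundedness of $(1-\partial_1^2)^{t/2}(1-\Delta)^{-t/2}$, which follows from the Marcinkiewicz multiplier theorem [11].

Finally, in any dimension, multiply the solution by a test function equal to $1$ on a large ball. The result lies in $H^s(\mathbb R^n)$ and is unchanged on $Q$. The right-hand side on $Q$ changes by a tail term as in (4.3). In (a) and (b) this term is smooth, because the coefficient equals $1$ in the tail integral. In (c) it is bounded. ∎
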